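\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\setlist[enumerate,1]{label=(\roman*)}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Loxodromic K3 surfaces over Hilbertian fields]{Loxodromic K3 surfaces over Hilbertian fields and a gap principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

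\begin{abstract}
We show that a K3 surface with an automorphism of positive entropy has the potential Hilbert property over every Hilbertian field, in every characteristic. The case of number fields is due to Gvirtz-Chen, Huang, Ji and Xie. In place of complex dynamics we use a gap principle in the N\'eron--Severi lattice of a cover.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Hilbert property over arbitrary fields}
Let $X$ be a smooth geometrically integral variety over a field $k$. By a \emph{cover} we mean a finite, surjective, generically \'etale morphism $Y\to X$ with $Y$ normal and integral.

\begin{definition}[cf.\ {\cite[\S1.3]{FeJ}}]
A subset of $X(k)$ is \emph{thin} if it lies in the union of a proper closed subset and finitely many sets $\pi_i(Y_i(k))$, where the $\pi_i:Y_i\to X$ are covers of degree at least two. The variety $X$ has
\begin{itemize}
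\item the \emph{Hilbert property} if $X(k)$ is not thin;
\item the \emph{potential Hilbert property} if it acquires the Hilbert property over a finite extension of $k$.
\end{itemize}
The field $k$ is \emph{Hilbertian} if $\PP^1_k$ has the Hilbert property.
\end{definition}

In characteristic zero this is Serre's notion. All global fields are Hilbertian, as are all finitely generated transcendental extensions of any field and all finite extensions of Hilbertian fields \cite[Chapters 12, 13]{FrJ}. A variety of positive dimension can have the Hilbert property only over a Hilbertian field.

K3 surfaces over number fields are expected to have the potential Hilbert property. Corvaja and Zannier \cite{CZ} gave the first example by playing two elliptic fibrations against each other. Through the work of Demeio \cite{Dem} and of Gvirtz-Chen and Mezzedimi \cite{GM1,GM2}, their method now covers all K3 surfaces over number fields with two elliptic fibrations. Gvirtz-Chen and Huang \cite{GH} used families of rational curves on Kummer varieties. Most recently, Gvirtz-Chen, Huang, Ji and Xie \cite[Theorem 1.2]{GHJX} treated K3 surfaces over number fields with an automorphism of positive entropy.

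The proof in \cite{GHJX} depends on the ground field in two ways. In Picard rank at most four it uses laminar currents, and hence characteristic zero. In higher rank it invokes \cite{GM2}, which rests on Faltings' theorem. The purpose of this paper is to remove every restriction on the field.

\subsection{Statement of the main results}
An automorphism $f$ of a smooth projective surface $X$ has \emph{positive entropy} if its spectral radius $\lambda_f$ on $\NS(X_{\bar k})_\RR$ exceeds $1$. As in \cite{GHJX}, we call $X$ \emph{loxodromic} if $X_{\bar k}$ has such an automorphism, and we write $B_f\subset X_{\bar k}$ for the union of the $f$-periodic curves.

\begin{theorem}\label{thm:main}
Let $X$ be a loxodromic K3 surface over an arbitrary field $k$. There is a finite extension $K/k$ such that $X_L$ has the Hilbert property for every Hilbertian field $L\supseteq K$.

In particular, a loxodromic K3 surface over any Hilbertian field has the potential Hilbert property.
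\end{theorem}

We also obtain a criterion over the ground field.

\begin{theorem}\label{thm:ground}
Let $X$ be a K3 surface over a field $k$, and let $f$ be a $k$-automorphism of positive entropy. Suppose that $X_{\bar k}\setminus B_f$ is simply connected, which is automatic if the geometric Picard rank is at most $5$. Then $X$ has the Hilbert property over $k$ in each of the following cases:
\begin{enumerate}
\item $k$ is Hilbertian and $X$ contains a non-periodic rational curve over $k$;
\item $k$ is a number field and some non-periodic irreducible curve contains infinitely many points of $X(k)$.
\end{enumerate}
\end{theorem}

\begin{remarks}\hfill
\begin{enumerate}
\item Theorem~\ref{thm:main} applies over global function fields, including those of characteristic $2$ and $3$. We do not assume that the automorphism lifts to characteristic zero, nor that the covers are tamely ramified. For $X$ over $\FF_q$, the theorem gives one integer $r$ that works for all function fields over $\FF_{q^r}$.
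\item Over number fields, Theorem~\ref{thm:ground}(i) is contained in \cite[Proposition 2.4]{GHJX}. Part (ii) extends it to curves of genus one.
\end{enumerate}
\end{remarks}

\subsection{Notation and conventions}\label{ss:notation}
Geometric statements are made over an algebraically closed field $\Omega$ of characteristic $p\ge0$. Curves on surfaces are integral, $\rho$ is the Picard rank, and $\pi_1$ is the \'etale fundamental group. A \emph{rational curve over $k$} is the image of a non-constant $k$-morphism from $\PP^1_k$. By L\"uroth's theorem it is $k$-birational to $\PP^1_k$.

Let $f$ be an automorphism of positive entropy of a smooth projective surface $X$, and put $\lambda=\lambda_f$. The following standard facts (cf.\ \cite[\S2]{Can}) use only the Hodge index theorem. There are nef classes $\theta^\pm\in\NS(X)_\RR$ with
\[
f_*\theta^\pm=\lambda^{\pm1}\theta^\pm,\qquad (\theta^\pm)^2=0,\qquad \theta^+\cdot\theta^-=1 .
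\]
Their common orthogonal complement is negative definite, so every curve $C$ satisfies
\begin{equation}\label{eq:limit}
\lambda^{-n}f^n(C)\longrightarrow (C\cdot\theta^-)\,\theta^+\qquad\text{in }\NS(X)_\RR .
\end{equation}
The lines $\RR\theta^\pm$ are Galois conjugate. A curve orthogonal to one of them is therefore orthogonal to both, and this happens exactly when it is periodic. There are at most $\rho(X)-2$ periodic curves, and their intersection matrix is negative definite. On a K3 surface they form an ADE configuration of $(-2)$-curves.

The \emph{inertia group} of a curve $R$ on a Galois cover $Y\to X$ consists of the elements of the Galois group that fix $R$ pointwise. Let $N_f$ be the normal subgroup generated by the inertia groups of the curves not lying over $B_f$, and set
\[
Y_f:=Y/N_f .
\]
By purity of the branch locus, $Y_f$ is the largest subcover that is \'etale over $X\setminus B_f$.

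A curve $C\subset X$ is \emph{inert} in $Y$ if it is not a branch curve and its preimage is irreducible. A set of curves on $X$ is a \emph{Hilbert family} if, for every Galois cover, infinitely many of its members are inert.

\subsection{Strategy of the proof}
As in \cite{GH,GHJX}, the rational points are found on rational curves. Our task is to construct a Hilbert family of rational curves over one finite extension of $k$.

\medskip
\noindent\textbf{Step 1: Branch curves that are not periodic.}
Suppose that an inertia element $\sigma$ over such a branch curve moves a component $E_n$ of the preimage of $f^n(C)$. Then $E_n$ meets $\sigma E_n$ wherever it meets the fixed curve of $\sigma$, and this forces $E_n^2\le-c\lambda^n$. On the other hand $E_m\cdot E_n=O(\lambda^{|m-n|})$ for $m\neq n$. Curves $E_n$ with nearby indices thus have linearly independent classes, so there are few of them. The argument is modelled on Mumford's gap principle \cite{Mum}.

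\medskip
\noindent\textbf{Step 2: Covers branched only along $B_f$.}
There are none if $\rho\le5$. For $6\le\rho\le20$ we import rational curves from an auxiliary K3 surface that dominates $X$. This idea comes from \cite[\S3]{GM2}, where it is combined with a finiteness theorem for complex fundamental groups. Here we choose the elliptic fibration so that no such finiteness is needed. The case $\rho=22$ is treated separately.

\begin{remark}
We do not settle the problem, raised in \cite[\S1.4]{GHJX}, of K3 surfaces with an infinite automorphism group of zero entropy. Orbits of curves are not enough there. Indeed, let $t$ be the translation by a section $P$ on a Jacobian elliptic K3 surface over a number field. If $C$ is a section, every $t^n(C)$ lifts along $x\mapsto2x+C$ or along $x\mapsto 2x+C+P$. If $C$ is a multisection of higher degree, every $t^n(C)$ lifts to $X\times_{\PP^1}C$. In both cases the rational points on the orbit of $C$ form a thin set.
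\end{remark}

\subsection{Organization of the paper}
In \S\ref{se:criterion} we deduce the main results from Theorem~\ref{thm:gap} and Propositions~\ref{prop:cover} and~\ref{prop:ss}. These three statements are proved in \S\ref{se:gap}, \S\ref{se:cover} and \S\ref{se:ss} respectively. Examples are given in \S\ref{se:examples}.

\section{A criterion for orbits of curves to be inert}\label{se:criterion}

The main tool is the following statement, which holds on any surface.

\begin{theorem}\label{thm:gap}
Let $f$ be an automorphism of positive entropy of a smooth projective surface $X$ over $\Omega$. Let $C\not\subset B_f$ be a curve and let $\pi:Y\to X$ be a Galois cover. Then, with $O(\log M)$ exceptions among the integers $0\le n\le M$, every irreducible component of $\pi^{-1}(f^n(C))$ is stable under $N_f$.

In particular, if $X\setminus B_f$ is simply connected, the curves $f^n(C)$, $n\geq0$, form a Hilbert family.
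\end{theorem}

The link with rational points is the next lemma (cf.\ \cite[Proposition 5.1]{GH}).

\begin{lemma}\label{le:criterion}
Let $X$ be a smooth projective geometrically integral surface over a Hilbertian field $L$. If the rational curves over $L$ form a Hilbert family on $X_{\bar L}$, then $X$ has the Hilbert property.
\end{lemma}

\begin{proof}
Let $\pi_i:Y_i\to X$ be finitely many covers of degree at least two, and let $W\subsetneq X$ be closed. After enlarging $W$, we may assume that every $Y_i$ is geometrically integral and \'etale over $X\setminus W$. Choose a Galois cover $Y$ of $X_{\bar L}$ dominating all the $Y_{i,\bar L}$, and a rational curve $C\not\subset W$ over $L$ that is inert in $Y$. A dense open subset $V$ of $C\setminus W$ is isomorphic to an open subset of $\PP^1_L$. Each $\pi_i^{-1}(V)\to V$ is a cover of degree at least two. As $L$ is Hilbertian, some point of $V(L)$ lifts to none of them.
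\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ground}]
The assertion on the Picard rank is Lemma~\ref{le:pi1} below. Part (i) follows from Theorem~\ref{thm:gap} and Lemma~\ref{le:criterion}.

Let $C$ be a curve as in (ii). It is defined over $k$. By Faltings' theorem and (i), we may assume that it has geometric genus one. Take $\pi_i$, $W$ and $Y$ as in the preceding proof. Let $s$ be the number of non-trivial connected \'etale covers of the normalization of $C_{\bar k}$ of degree at most $\deg(Y/X)$.

For large $m$, no two of the covers $(f^{jm})^*Y$, $0\le j\le s$, share a branch curve outside $B_f$. Since $X_{\bar k}\setminus B_f$ is simply connected, no two share a non-trivial subcover. Choose a large $n$ such that $f^n(C)$ is inert in their compositum. The $s+1$ induced covers of the normalization of $f^n(C)$ are then connected, and again no two share a non-trivial subcover. So one of them, say the $j$-th, has no non-trivial \'etale subcover.

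Put $C'=f^{n+jm}(C)$, which is not contained in $W$ because $n$ is large. Each $\pi_i$ induces a geometrically connected ramified cover of the normalization of $C'$. This cover has genus at least two. By Faltings' theorem, only finitely many points of the infinite set $C'(k)$ lie in $W$ or in some $\pi_i(Y_i(k))$.
\end{proof}

\subsection{Covers branched along periodic curves}
In this subsection $X$ is a K3 surface over $\Omega$ and $f\in\Aut(X)$ has positive entropy.

\begin{lemma}\label{le:pi1}
The group $\pi_1(X\setminus B_f)$ is topologically finitely generated. It is trivial if $\rho(X)\le5$.
\end{lemma}

\begin{proof}
Contracting $B_f$ gives a projective surface $\bar X$ with rational double points, whose smooth locus is $V=X\setminus B_f$ \cite{Ar62}. Let $V'\to V$ be a connected \'etale Galois cover of degree $d$, and let $\bar Y$ be the normalization of $\bar X$ in it. Fix a smooth hyperplane section $H\subset V$ of $\bar X$. Its preimage in $\bar Y$ is ample, hence connected. Thus $\pi_1(H)\to\pi_1(V)$ is surjective. As $H$ is a projective curve, the first assertion follows.

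For the second we count Euler characteristics, as is customary over $\mathbb C$ (cf.\ \cite{CKO}). If $\rho(X)\le5$, the singularities of $\bar X$ have types $A_{n_i}$ with $\sum n_i\le3$. The local fundamental group of an $A_n$ singularity is cyclic of order invertible in $\Omega$, and the corresponding covers are smooth or of type $A$ \cite{Ar77}. Hence the minimal resolution $\tilde Y$ of $\bar Y$ has trivial canonical bundle, and Noether's formula gives $e(\tilde Y)=12\chi(\cO_{\tilde Y})\le24$.

All point stabilizers on $\bar Y$ have order invertible in $\Omega$. Under this condition the compactly supported Euler characteristic is multiplicative, by a theorem of Deligne \cite[\S2]{Ill}. The complement of $V'$ in $\tilde Y$ consists of points and chains of rational curves. Therefore
\[
24\ge e(\tilde Y)\ge e_c(V')=d\Bigl(24-\sum(n_i+1)\Bigr)\ge18d ,
\]
and $d=1$.
\end{proof}

\begin{proposition}\label{prop:step}
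Let $Y\to X$ be a Galois cover and let $C\not\subset B_f$ be a curve that is inert in $Y_f$. Then infinitely many of the curves $f^n(C)$ are inert in $Y$.
\end{proposition}

\begin{proof}
By Lemma~\ref{le:pi1}, $X\setminus B_f$ has finitely many \'etale covers of each degree. So $(f^m)^*Y_f\cong Y_f$ over $X$ for some $m\ge1$, and $f^n(C)$ is inert in $Y_f$ whenever $m\mid n$. For these $n$, the group $N_f$ permutes the components of the preimage of $f^n(C)$ in $Y$ transitively. By Theorem~\ref{thm:gap}, it also stabilizes each component for infinitely many of them. Only finitely many $f^n(C)$ are branch curves.
\end{proof}

\begin{definition}
A K3 surface over $\Omega$ is \emph{mobile} if it is loxodromic and each of its $(-2)$-curves has an infinite orbit under the automorphism group.
\end{definition}

\begin{proposition}\label{prop:mobile}
A mobile K3 surface $X$ has automorphisms $f_1,\dots,f_s$ of positive entropy with no common periodic curve. For any such automorphisms, the orbit of a curve $C\not\subset B_{f_s}$ under $\langle f_1,\dots,f_s\rangle$ is a Hilbert family.
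\end{proposition}

\begin{proof}
For each component $D$ of $B_f$, choose $h_D\in\Aut(X)$ with $h_D(D)\not\subset B_f$. Then $D$ is not periodic under $h_D^{-1}fh_D$. So $f$ and these conjugates have no common periodic curve.

Given a Galois cover $Y^0\to X$, define $Y^i=(Y^{i-1})_{f_i}$ for $1\le i\le s$. The cover $Y^s$ has no branch curve. It is trivial because $X$ is simply connected, so $C$ is inert in it. Suppose that a curve of the orbit is inert in $Y^i$ and is not contained in $B_{f_i}$. By Proposition~\ref{prop:step}, infinitely many curves of the orbit are inert in $Y^{i-1}$. If $i>1$, one of them is not contained in $B_{f_{i-1}}$. We conclude by descending induction on $i$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
The Picard rank of a K3 surface is at most $20$ or equal to $22$ (see \cite{Ar74} and \cite[Chapters 17, 18]{Huy}). The ranks not covered by Lemma~\ref{le:pi1} are handled by the following two statements.

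\begin{proposition}\label{prop:cover}
Let $X$ be a K3 surface over $\Omega$ with $6\le\rho(X)\le20$, and let $f\in\Aut(X)$ have positive entropy. There is a separable dominant rational map $\varphi:Z\dashrightarrow X$ such that
\begin{enumerate}
\item $Z$ is a mobile K3 surface;
\item $\Omega(Z)/\Omega(X)$ has no non-trivial subextension unramified over $X\setminus B_f$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:ss}
Let $X$ be a loxodromic K3 surface over $\Omega$ with $\rho(X)=22$. If $p$ is odd, then $X$ is mobile. If $p=2$, there is a purely inseparable dominant rational map $\varphi:\PP^2\dashrightarrow X$.
\end{proposition}

We grant them and make two observations. First, for every automorphism of positive entropy of a K3 surface there is a non-periodic rational curve. Indeed, in any characteristic an ample class is represented by a sum of rational curves (Bogomolov--Mumford, see \cite{LL}), and it cannot be supported on periodic curves.

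Second, let $\varphi:Z\dashrightarrow X$ be a dominant map of smooth projective surfaces, and let $Y\to X$ be a Galois cover.
\begin{itemize}
\item[$(*)$] If $\Omega(Y)\otimes_{\Omega(X)}\Omega(Z)$ is a field, the image of a Hilbert family on $Z$ contains infinitely many curves inert in $Y$.
\end{itemize}
To see this, note that this field defines a Galois cover of $Z$. Over a dense open subset of $Z$, the map $\varphi$ is a quasi-finite morphism to the locus where $Y\to X$ is \'etale, and the cover equals $Y\times_XZ$. An inert curve meeting this open set has inert image.

Now let $X/k$ be as in Theorem~\ref{thm:main}, and fix $f\in\Aut(X_{\bar k})$ of positive entropy. In each case below we choose finitely many surfaces, maps and rational curves over $\bar k$. We let $K$ be a finite extension of $k$ over which these and $f$ are defined, the curves together with their parametrizations. Let $L\supseteq K$ be Hilbertian and put $\Omega=\bar L$. Passing from $\bar k$ to $\Omega$ does not change N\'eron--Severi groups, periodic curves, or the subextensions of a finite separable extension of function fields. By Lemma~\ref{le:criterion}, it suffices to find, for each Galois cover $Y\to X_\Omega$, infinitely many inert rational curves over $L$.

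\smallskip
\emph{Case $\rho\le5$.} By Lemma~\ref{le:pi1} and Theorem~\ref{thm:gap}, the $f$-orbit of a non-periodic rational curve is a Hilbert family.

\smallskip
\emph{Case $6\le\rho\le20$.} Take $\varphi:Z\dashrightarrow X$ from Proposition~\ref{prop:cover}. By Proposition~\ref{prop:mobile}, one rational curve and finitely many automorphisms generate a Hilbert family on $Z$. The extension $\Omega(Y_f)/\Omega(X)$ is Galois, so it is linearly disjoint from $\Omega(Z)$ by Proposition~\ref{prop:cover}(ii). By $(*)$, some rational curve $C\not\subset B_f$ over $K$ is inert in $Y_f$. Now apply Proposition~\ref{prop:step}.

\smallskip
\emph{Case $\rho=22$.} If $p$ is odd, apply Propositions~\ref{prop:ss} and~\ref{prop:mobile} with a rational curve $C$. Let $p=2$. Since $L$ is infinite, the lines over $L$ form a Hilbert family on $\PP^2$ by Bertini's theorem. A purely inseparable extension is linearly disjoint from $\Omega(Y)$, so $(*)$ applies to the map of Proposition~\ref{prop:ss}.\qed

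\section{A gap principle via ramification}\label{se:gap}

In this section we prove Theorem~\ref{thm:gap}. Write $C_n=f^n(C)$ and $d=\deg\pi$. Let $\tilde Y$ be the minimal resolution of $Y$, and let $\tau:\tilde Y\to X$ be the induced morphism. The Galois group acts on $\tilde Y$. We identify curves on $Y$ with their strict transforms.

There are finitely many pairs $(\sigma,R)$ in which $\sigma\ne1$ fixes pointwise a curve $R\subset Y$ not lying over $B_f$. These elements $\sigma$ generate $N_f$. Fix one such pair. Let $I$ be the set of $n\ge0$ such that $C_n$ is not a branch curve and some component $E_n$ of $\pi^{-1}(C_n)$ satisfies $\sigma E_n\ne E_n$. It is enough to show that
\begin{equation}\label{eq:goal}
\#(I\cap[0,M])=O(\log M).
\end{equation}
For $n\in I$ we have $\tau_*E_n=e_nC_n$ with $1\le e_n\le d$.

The first lemma is obtained by the argument of \cite[Proposition 5.1]{GHJX}.

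\begin{lemma}\label{le:ER}
There is $c>0$ such that $E_n\cdot R\ge c\lambda^n$ for all large $n\in I$.
\end{lemma}

\begin{proof}
The divisor $\tau^*C_n-E_n$ is effective. By \eqref{eq:limit}, the effective classes $\lambda^{-n}E_n$ have bounded degree, so they form a bounded sequence in $\NS(\tilde Y)_\RR$. It suffices to show that $\alpha\cdot R>0$ for each accumulation point $\alpha$.

The class $\alpha$ is nef because the curves $E_n$ are pairwise distinct. By \eqref{eq:limit}, $\tau_*\alpha$ is a positive multiple of $\theta^+$. Hence $\alpha\ne0$ and $\alpha\cdot\tau^*\theta^+=0$. By the Hodge index theorem, $\alpha$ is a positive multiple of the nef class $\tau^*\theta^+$. Finally $\tau^*\theta^+\cdot R=\theta^+\cdot\tau_*R>0$, since $\tau(R)$ is not periodic.
\end{proof}

\begin{lemma}\label{le:fixed}
If $E\subset\tilde Y$ is a curve with $\sigma E\ne E$, then $E\cdot\sigma E\ge E\cdot R$.
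\end{lemma}

\begin{proof}
Let $y\in E\cap R$, and let $u,r\in\cO_{\tilde Y,y}$ be local equations of $E$ and $R$. Then $u'=u\circ\sigma^{-1}$ is a local equation of $\sigma E$ at $y$. The function $u'-u$ vanishes on $R$, so $(u,u')\subseteq(u,r)$. The colength of the first ideal is therefore at least that of the second. Now sum over $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $n\in I$. Since $C_n$ is not a branch curve, $\tau^*C_n-E_n-\sigma E_n$ is effective and does not contain $E_n$. By the projection formula and Lemma~\ref{le:fixed},
\[
e_nC^2=E_n\cdot\tau^*C_n\ge E_n^2+E_n\cdot\sigma E_n\ge E_n^2+E_n\cdot R .
\]
The left side is bounded. So Lemma~\ref{le:ER} gives $c_1>0$ with
\begin{equation}\label{eq:diag}
E_n^2\le-c_1\lambda^n\qquad\text{for all large }n\in I .
\end{equation}
If $m<n$ lie in $I$, then $E_m$ is not a component of $\tau^*C_n$. Therefore
\begin{equation}\label{eq:off}
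0\le E_m\cdot E_n\le E_m\cdot\tau^*C_n=e_m\,(C\cdot C_{n-m})\le c_2\lambda^{n-m},
\end{equation}
where $c_2$ is independent of $m$ and $n$ by \eqref{eq:limit}.

Put $b=\rho(\tilde Y)$, and suppose that $I\cap[x,3x/2]$ contains $b+1$ integers. Consider the intersection matrix of the corresponding curves $E_n$, with $x$ large. By \eqref{eq:diag}, its diagonal entries have absolute value at least $c_1\lambda^x$. By \eqref{eq:off}, the other entries have absolute value at most $c_2\lambda^{x/2}$. The matrix is thus strictly diagonally dominant, hence invertible. This is impossible for $b+1$ classes in a space of dimension $b$. So
\[
\#(I\cap[x,3x/2])\le b\qquad\text{for all large }x ,
\]
which gives \eqref{eq:goal}.

If $X\setminus B_f$ is simply connected, then $N_f$ is the whole Galois group. It acts transitively on the components of $\pi^{-1}(C_n)$, and the last assertion follows.
\end{proof}

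\section{Mobile K3 surfaces via elliptic fibrations}\label{se:cover}

The goal of this section is Proposition~\ref{prop:cover}.

\subsection{Fibrations of positive rank}\label{ss:rank}
Let $S$ be a K3 surface over $\Omega$. A non-zero nef class $F\in\NS(S)_\QQ$ with $F^2=0$ is proportional to the fibre class of a genus one fibration $S\to\PP^1$. The fibre class is primitive, so there are no multiple fibres \cite[Chapters 2, 11]{Huy}. If the generic fibre $S_\eta$ is not smooth, then $S$ is unirational and $\rho(S)=22$ \cite{Shi}.

Say that $F$ has \emph{positive rank} if $F^\perp\otimes\QQ$ is not spanned by $F$ and the $(-2)$-classes orthogonal to $F$. In that case $\Pic^0(S_\eta)$ has an element of infinite order. So $S_\eta$ is smooth, and translation by this element is an automorphism of $S$. It acts on $\NS(S)$ as a parabolic isometry fixing $F$, and every curve $D$ with $D\cdot F>0$ has an infinite orbit under it.

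For an even hyperbolic lattice $\Lambda$, let $A(\Lambda)$ be the group of isometries preserving a given chamber of the group generated by reflections in $(-2)$-vectors. For $\Lambda=\NS(S)$ we take the nef cone as this chamber. We use two lattice-theoretic theorems of Nikulin \cite[\S\S3, 4]{Ni14}. Fix a rank $r\geq6$.
\begin{itemize}
\item[(N1)] If $\Lambda$ has rank $r$ and $A(\Lambda)$ is infinite, the closed chamber contains an isotropic vector of $\Lambda$ of positive rank.
\item[(N2)] Apart from finitely many lattices $\Lambda$ of rank $r$, every non-zero vector of $\Lambda$ has an infinite orbit under $A(\Lambda)$.
\end{itemize}

\begin{lemma}\label{le:disc}
A K3 surface $S$ with $\rho(S)\ge6$ is mobile if $|\operatorname{disc}\NS(S)|$ is sufficiently large.
\end{lemma}

\begin{proof}
We may assume that the conclusion of (N2) holds for $\Lambda=\NS(S)$. By (N1) there is a class $F$ of positive rank. All classes in its $A(\Lambda)$-orbit have positive rank, and two of them are non-proportional. The orthogonal complement of this orbit is thus negative definite. It is also $A(\Lambda)$-stable, so its vectors have finite orbits, and it is zero. Hence every curve meets some class of positive rank positively, and has an infinite $\Aut(S)$-orbit.

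Moreover, $\Aut(S)$ contains two elements acting as parabolic isometries with different fixed points. The group they generate contains a loxodromic isometry.
\end{proof}

\subsection{Construction of the surface $Z$}
Let $X$ and $f$ be as in Proposition~\ref{prop:cover}. Since $\rho=\rho(X)\ge5$, the lattice $\NS(X)$ is isotropic, so $X$ has a genus one fibration. Since $\rho\le20$, every such fibration has smooth generic fibre.

\begin{lemma}\label{le:long}
If $\rho\ge18$, then $X$ has an elliptic fibration with a section and a fibre with at least $11$ components.
\end{lemma}

\begin{proof}
The lattice $\NS(X)$ is the N\'eron--Severi lattice of a complex K3 surface. For $p>0$ this holds because $X$ has finite height \cite{Ar74}, and so lifts with its whole Picard group \cite[Corollary 4.2]{LM}. Its discriminant form $q$ therefore has at most $22-\rho\le4$ generators.

Take $A_{10}$ negative definite. The form $q\oplus(-q_{A_{10}})$ has at most $5$ generators and signature $12-\rho$ modulo $8$. By \cite[Corollary 1.10.2]{Ni79}, it is the discriminant form of an even negative definite lattice of rank $\rho-12\geq6$. Gluing this lattice to $A_{10}$ gives an even negative definite lattice $\Lambda_0\supset A_{10}$ of rank $\rho-2$ with discriminant form $q$. By \cite[Corollary 1.13.3]{Ni79}, $\NS(X)\cong U\oplus\Lambda_0$, where $U$ is the hyperbolic plane.

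This splitting defines a fibration with a section. Its reducible fibres correspond to the irreducible components of the root system of $\Lambda_0$, one of which has rank at least $10$.
\end{proof}

Fix a genus one fibration $X\to\PP^1$, chosen as in Lemma~\ref{le:long} if $\rho\ge18$. Let $J\to\PP^1$ be its Jacobian fibration. We recall the following from Ogg--Shafarevich theory (see \cite[Chapter 4]{CDL} for arbitrary characteristic, and \cite[Chapter 11]{Huy}). The surface $J$ is a K3 surface of Picard rank $\rho$. The everywhere locally trivial $J_\eta$-torsors form a torsion group isomorphic to $\operatorname{Br}(J)$, and this group contains $[X_\eta]$. The minimal model of each such torsor is a K3 surface of Picard rank $\rho$.

We now follow \cite[Proposition 3.3]{GM2}. Let $\ell\ge13$ be a prime different from $p$ that does not divide the order of $[X_\eta]$. Choose $a\in\ZZ$ with $a\ell[X_\eta]=[X_\eta]$. Since $\rho<22$, the Kummer sequence gives a class $\beta\in\operatorname{Br}(J)$ of order $\ell$. Let $Z\to\PP^1$ be the K3 surface with $[Z_\eta]=a[X_\eta]+\beta$. Then $\ell[Z_\eta]=[X_\eta]$, and
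\[
\varphi:Z_\eta\longrightarrow\Pic^\ell(Z_\eta)\cong X_\eta,\qquad z\longmapsto\cO(\ell z),
\]
is a torsor under $J_\eta[\ell]$. It defines a separable dominant map $\varphi:Z\dashrightarrow X$.

The order of $[Z_\eta]$ is divisible by $\ell$, hence so is the fibre degree of every divisor on $Z$. As the fibre class is primitive, $\ell$ divides $\operatorname{disc}\NS(Z)$. By Lemma~\ref{le:disc}, $Z$ is mobile for large $\ell$. This is Proposition~\ref{prop:cover}(i).

\subsection{Proof of Proposition~\ref{prop:cover}(ii)}
Suppose that some non-trivial subextension is unramified over $X\setminus B_f$. It is the function field of $Z_\eta/H$ for a Galois-stable subgroup $H\subsetneq J_\eta[\ell]$. The map $Z_\eta/H\to X_\eta$ is a torsor under $Q=J_\eta[\ell]/H$. Let $T\to\PP^1$ be the cover given by the splitting field of $Q$. The Galois closure of our subextension splits $Q$. Hence the normalization of $X\times_{\PP^1}T$ is \'etale over $X\setminus B_f$.

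\smallskip
\emph{The curve $T$ has genus at most one.}
Let $X'$ be the minimal resolution of this normalization. Let $h$ be the pull-back of $\theta^++\theta^-$ to $X'$, and let $F'$ be a general fibre of $X'\to T$. Then $h$ is nef and $h\cdot F'>0$. The pull-back of a non-zero regular $2$-form on $X$ vanishes only over $B_f$, so $K_{X'}\cdot h=0$. By the canonical bundle formula \cite{BoM}, $K_{X'}-(2g(T)-2)F'$ is numerically equivalent to an effective divisor. Hence $g(T)\le1$.

\smallskip
\emph{The fibration is isotrivial.}
The elliptic curve $J_\eta/H$ contains $Q$, so it has a point of order $\ell$ over $\Omega(T)$. If its $j$-invariant were non-constant, $T$ would dominate the modular curve $X_1(\ell)$. That curve has genus at least two because $\ell\ge13$. So $J_\eta$ is the twist of a constant elliptic curve $E$ by a homomorphism from the absolute Galois group of $\Omega(\PP^1)$ onto a subgroup $\Gamma\subseteq\Aut(E,0)$.

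\smallskip
\emph{We have $\rho\ge18$ and $p=2$.}
For $1\ne\gamma\in\Gamma$, the isogeny $\gamma-1$ has degree at most $4$, so it is invertible on $E[\ell]$. Thus $\Gamma$ acts faithfully on $Q$. It follows that $T\to\PP^1$ has group $\Gamma$ and that $J$ is birational to $(T\times E)/\Gamma$. The transcendental part of $H^2(J,\QQ_\ell)$ has dimension $22-\rho>0$. It embeds in the $\Gamma$-invariants of the transcendental part of $H^2(T\times E,\QQ_\ell)$, and hence in
\begin{equation}\label{eq:inv}
\bigl(H^1(T,\QQ_\ell)\otimes H^1(E,\QQ_\ell)\bigr)^\Gamma .
\end{equation}
So $g(T)=1$ and $\rho\ge18$.

By our choice of fibration, $X=J$, and some fibre has at least $11$ components. This fibre has type $I_n$ or $I_n^*$ with $n>0$. Since $j$ is constant, the type is $I_n^*$ and $p=2$.

\smallskip
\emph{Conclusion in characteristic $2$.}
An element $\gamma\ne1$ of $\Gamma$ has no non-zero invariants in $H^1(E,\QQ_\ell)$. As \eqref{eq:inv} is non-zero, $\gamma$ acts non-trivially on $H^1(T,\QQ_\ell)$. So $\Gamma$ also embeds in the automorphism group of the Jacobian of $T$.

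The curves $T$ and $E$ are not both supersingular, for otherwise $H^2(T\times E,\QQ_\ell)$ would be algebraic. An ordinary elliptic curve in characteristic $2$ has only the automorphisms $\pm1$. Thus $\Gamma=\{\pm1\}$, acting by inversion on both factors for a suitable origin of $T$. The singular fibres of $X$ lie over the images of the points of $T[2](\Omega)$.

Suppose that $T$ is ordinary. Translation by its point of order two induces an automorphism of $X$ exchanging the two fibres in question. Both then have at least $11$ components. This gives $\rho\ge22$, a contradiction.

Suppose that $T$ is supersingular, so that $E$ is ordinary. Then $I_n^*$ is the only singular fibre. The sections are the $\Gamma$-equivariant maps $T\to E$. These are constant, so they form the group $E[2](\Omega)\cong\ZZ/2$. The lattice $U\oplus D_{n+4}$ has determinant $\pm4$ and has index two in $\NS(X)$. Hence $\NS(X)$ is even and unimodular, of rank between $18$ and $20$, so $\NS(X)\cong U\oplus E_8^{\oplus2}$. But $A(U\oplus E_8^{\oplus2})$ is finite \cite{Vin}, which contradicts $\lambda_f>1$.\qed

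\section{Supersingular K3 surfaces}\label{se:ss}

We prove Proposition~\ref{prop:ss}.

\subsection{Odd characteristic}
Let $E$ be a supersingular elliptic curve, and let $X_1$ be the Kummer surface of $E\times E$. It has Picard rank $22$ and Artin invariant $1$ \cite[\S7]{Ogu}.

\begin{lemma}\label{le:kummer}
For every curve $D\subset X_1$ there is a nef isotropic class $F$ of positive rank with $D\cdot F>0$.
\end{lemma}

\begin{proof}
Let $R_{ij}$, $0\le i,j\le3$, be the sixteen exceptional curves. The singular fibres of the two projections $X_1\to E/\{\pm1\}$ are the divisors
\[
2P_i+\sum_jR_{ij}\qquad\text{and}\qquad 2Q_j+\sum_iR_{ij}
\]
of type $I_0^*$. Here $R_{ij}$ meets $P_i$ and $Q_j$ once, and there are no other intersections among these $24$ curves. Both fibrations have Mordell--Weil rank $20-16=4$, and only the $R_{ij}$ are vertical for both. After relabelling we may assume that $D=R_{00}$.

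The divisors
\begin{align*}
F&=R_{01}+R_{02}+2(P_0+R_{03}+Q_3)+R_{13}+R_{23},\\
F'&=R_{31}+R_{32}+2(P_3+R_{30}+Q_0)+R_{10}+R_{20}
\end{align*}
are disjoint and of type $I_2^*$. They are therefore fibres of one fibration, and $D\cdot F=2$. Its generic fibre is smooth, because quasi-elliptic fibrations in characteristic $3$ have no fibres of this type. The curve $R_{11}$ is disjoint from $F$ and $F'$, so it lies in a third singular fibre.

A singular fibre with $m_v$ components has Euler number $m_v$ if it is multiplicative and $m_v+1$ if it is additive. These Euler numbers sum to at most $24$. Hence $\sum(m_v-1)\le24-2-2-1<20$, and $F$ has positive rank.
\end{proof}

We pass to an arbitrary $X$ by comparing nef cones, as in \cite[Proposition 4.1]{GM2}. The discriminant group of $\NS(X)$ is $(\ZZ/p)^{2s}$ for some $s\geq1$ \cite{Ar74}. An even hyperbolic lattice of rank $22$ with such a discriminant group is determined by $s$ \cite{RS81}. For $s>1$ the discriminant form has a non-zero isotropic vector, which gives an even overlattice with $s$ lowered by one. So $\NS(X)$ embeds in $\NS(X_1)$ with finite index.

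Let $D\subset X$ be a $(-2)$-curve. The nef cone of $X$ has a facet in $D^\perp$, and it is subdivided by the chambers of $\NS(X_1)$. One of these chambers also has a facet in $D^\perp$. After composing the embedding with reflections and a sign, we may assume that this chamber is the nef cone of $X_1$. Then $D$ is the class of a $(-2)$-curve on $X_1$.

Let $F$ be the class given by Lemma~\ref{le:kummer}. It is nef on $X$. It has positive rank on $X$, since every $(-2)$-class of $X$ is one of $X_1$. By \S\ref{ss:rank}, $D$ has an infinite orbit. Thus $X$ is mobile.

\subsection{Characteristic two}
By Rudakov and Shafarevich \cite{RS78}, $X$ has a quasi-elliptic fibration. Let $t$ be a coordinate on its base. The generic fibre is geometrically rational. So over $\Omega(t^{1/q})$, for some power $q$ of $2$, its normalization is a smooth conic. This conic has a point by Tsen's theorem. Hence the purely inseparable extension $\Omega(X)(t^{1/q})$ of $\Omega(X)$ is a rational function field.\qed

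\section{Examples}\label{se:examples}

\subsection{Wehler surfaces}
Let $S\subset\PP^2\times\PP^2$ be a smooth complete intersection of bidegrees $(1,1)$ and $(2,2)$ over a field $k$. Assume that both projections are finite and separable. The product $f$ of the two covering involutions preserves the plane spanned by the two hyperplane classes, and acts on it with eigenvalues $7\pm4\sqrt3$ (cf.\ \cite[\S6.2]{GHJX}). This plane contains an ample class, so $B_f=\varnothing$ and Theorem~\ref{thm:ground} applies.

For instance, \cite[\S6.2.1]{GHJX} gives such a surface over $\QQ$ together with a rational curve on it. For all but finitely many primes $p$, its reduction is again a surface of this kind and contains a rational curve over $\FF_p$. It therefore has the Hilbert property over every Hilbertian field of characteristic $p$, such as $\FF_p(t)$.

\subsection{Supersingular surfaces}
Every K3 surface of geometric Picard rank $22$ is loxodromic \cite[Corollary 5.4]{BrM}. Theorem~\ref{thm:main} therefore applies to all of them.

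\end{document}
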